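\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\s}[1]{\mathsf{#1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title[Congruence of totally geodesic submanifolds]{Congruence of totally geodesic submanifolds in exceptional symmetric spaces}
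\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the congruence problem for totally geodesic submanifolds of the exceptional symmetric spaces, without assuming maximality or semisimplicity. To each such submanifold we attach two finite systems of weights, which we call its spectrum. The spectrum determines the submanifold up to congruence, apart from exactly three pairs, all in spaces of type $\s{E}_8$. We also prove that isometric maximal totally geodesic submanifolds are congruent.
\end{abstract}

\maketitle

\section{Introduction}

A connected submanifold of a Riemannian manifold $M$ is totally geodesic if its second fundamental form vanishes. We take all such submanifolds to be complete, and call two of them congruent if an isometry of $M$ carries one onto the other. In symmetric spaces of rank one they were determined by Wolf~\cite{Wo}, and in rank two by Chen and Nagano~\cite{CN} and Klein~\cite{Kl}. These results cover five of the 17 exceptional symmetric spaces of non-compact type.

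In higher rank the known results concern special classes. Leung~\cite{Le} classified the reflective submanifolds and showed that isometric ones are congruent. Berndt and Olmos~\cite{BO} found the maximal totally geodesic submanifolds that have a flat factor. Using the subalgebra tables of Komrakov~\cite{Ko} and of de Graaf and Marrani~\cite{dGM}, Kollross and Rodr\'iguez-V\'azquez~\cite{KRV} listed the \emph{maximal} totally geodesic submanifolds of all exceptional spaces \emph{up to isometry}.

Here we remove both restrictions. Every totally geodesic submanifold is reached by a chain of maximal inclusions, usually by many, and the difficulty is to decide when two chains lead to the same congruence class. The isometry type does not decide this. For instance, the two subalgebras of Dynkin index $3$ in $\g{e}_7^7$ that are isomorphic to $\g{sl}_2(\R)$ and have nilpotent types $(3A_1)'$ and $(3A_1)''$ give isometric, non-congruent hyperbolic planes.

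Let $M=G/K$ have Cartan decomposition $\g{g}=\g{k}\oplus\g{p}$ and Cartan involution $\theta$ at the point $o$. For a totally geodesic submanifold $\Sigma$ through $o$, let $\g{g}_\Sigma$ be the subalgebra generated by $T_o\Sigma\subset\g{p}$. Choose a maximal abelian subspace $\g{a}$ of the centralizer of $\g{g}_\Sigma$ in $\g{p}$, and a Cartan subalgebra $\g{s}\supset\g{a}$ of its centralizer in $\g{g}$. We call
\[
\hat{\g{g}}_\Sigma=\g{g}_\Sigma+\g{s}
\]
the \emph{envelope} of $\Sigma$. The \emph{spectrum} of $\Sigma$ consists of the weights of two representations:
\begin{enumerate}[i)]
\item that of $\hat{\g{g}}_\Sigma$ on $\g{g}$, regarded as a complex representation if $\g{g}$ is complex;
\item that of $\hat{\g{g}}_\Sigma\cap\g{k}$ on $T_oM=\g{p}$.
\end{enumerate}
Precisely, $\Sigma$ and $\Sigma'$ \emph{have the same spectrum} if some isomorphism $\hat{\g{g}}_\Sigma\to\hat{\g{g}}_{\Sigma'}$ commutes with $\theta$, maps $\g{g}_\Sigma$ onto $\g{g}_{\Sigma'}$, and makes both pairs of representations equivalent.

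\begin{maintheorem}\label{th:A}
Let $M$ be an exceptional symmetric space of non-compact type. Two totally geodesic submanifolds of $M$ are congruent if and only if they have the same spectrum, except for the three spectra in Table~\ref{tab:exc}. Each of these belongs to exactly two congruence classes, which are distinguished by the group of isometries of $M$ fixing the submanifold pointwise.
\end{maintheorem}

The exceptions come from the subalgebras
\[
\g{x}_1=\g{so}_3\oplus\g{so}_3\ \subset\ \g{x}_2=\g{su}_3\oplus\g{su}_3\ \subset\ \g{so}_8\oplus\g{so}_8\ \subset\ \g{e}_8,
\]
where each $\g{su}_3$ is embedded in $\g{so}_8$ by its adjoint representation.

\begin{table}[h]
\caption{Non-congruent pairs with the same spectrum.}\label{tab:exc}
\begin{tabular}{llcl}
$M$ & $\Sigma$ & $\g{g}_\Sigma$ is a real form of & Pointwise stabilizers\\ \hline
$\s{E}_8^8/\s{SO}_{16}$ & $\s{SL}_2(\C)/\s{SU}_2$ & $(\g{x}_1)_\C$ & $\Z_2^2$; dihedral of order $8$\\
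$\s{E}_8^8/\s{SO}_{16}$ & $\s{SL}_3(\C)/\s{SU}_3$ & $(\g{x}_2)_\C$ & $\Z_2$; $\Z_2^2$\\
$\s{E}_8(\C)/\s{E}_8$ & $\s{SL}_3(\C)/\s{SU}_3$ & $(\g{x}_2)_\C$ & $\Alt_4\times\Z_2$; $\Sym_4$
\end{tabular}
\end{table}

For maximal submanifolds the isometry type is already enough.

\begin{maintheorem}\label{th:B}
Two maximal totally geodesic submanifolds of an exceptional symmetric space of non-compact type are congruent if and only if they are isometric. Thus the $160$ isometry types in the tables of~\cite{KRV} are exactly the congruence classes.
\end{maintheorem}

By duality, both theorems hold in the simply connected compact exceptional spaces. Theorem~\ref{th:A} also describes the continuous families of submanifolds with a flat factor (Corollary~\ref{cor:moduli}). It gives a complete invariant; we do not print the list of all congruence classes, see Remark~\ref{rem:list}.

The model for Theorem~\ref{th:A} is Dynkin's theory of linear equivalence of complex subalgebras~\cite{Dy}, completed by Liebeck and Seitz~\cite{LS1} and Minchenko~\cite{Mi}; see also Thomas~\cite[Corollary~1]{Th}. Over the reals, the case of $\g{sl}_2(\R)$ goes back to Kostant and Rallis~\cite{KR} and Djokovi\'c~\cite{Dj}. In general, including the Cartan involution turns the question into one about disconnected compact groups. It is then related to Larsen's problem on element-conjugate homomorphisms~\cite{La}, which has a negative answer for many target groups.

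We now outline the contents. Section~\ref{s:pre} fixes notation and introduces twisted traces. Section~\ref{s:orth} deals with orientations of orthogonal modules of dimension at most $16$, and Section~\ref{s:weights} with the problem without a Cartan involution. Section~\ref{s:III} is the main part. There we compare two Cartan involutions through their product, which can be taken to have order at most four. Section~\ref{s:IV} treats complex isometry groups, and Section~\ref{s:pfs} proves the main theorems.

\section{Preliminaries}\label{s:pre}

\subsection{Envelopes and duality}
The isometry group of $M$ is $\Aut(\g{g})$. The totally geodesic orbits of a connected subgroup of $G$ are mutually congruent~\cite[Proposition~3.1]{KRV}. Hence $\Sigma$ and $\Sigma'$ are congruent if and only if $\g{g}_\Sigma$ and $\g{g}_{\Sigma'}$ are conjugate under $\Aut(\g{g})$.

Any two choices of $\g{s}$ are conjugate under the centralizer of $\g{g}_\Sigma$ in $K$, so congruent submanifolds have the same spectrum. If $\g{g}$ is complex, note here that an antiholomorphic congruence can be composed with $\theta$. The centre of $\g{g}_\Sigma$ lies in $\g{a}$, and $\g{s}$ is a maximally non-compact Cartan subalgebra of the centralizer of $[\g{g}_\Sigma,\g{g}_\Sigma]$.

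We mostly work with compact duals. Throughout, $\g{h}=\g{h}_0\oplus\g{s}$ is a compact Lie algebra with derived algebra $\g{h}_0$ and centre $\g{s}$, and $\vartheta$ is an automorphism of $\g{h}$ with $\vartheta^2=1$. We fix a Cartan subalgebra $\g{t}^+$ of $\g{h}^\vartheta$. Its centralizer $\g{t}$ is a Cartan subalgebra of $\g{h}$.

Let $\g{u}$ be compact semisimple, $U=\Int(\g{u})$, and $\theta\in\Aut(\g{u})$ with $\theta^2=1$. Homomorphisms $f\colon\g{h}\to\g{u}$ are understood to satisfy $\theta f=f\vartheta$. We write $f\sim f'$ if they are conjugate under $U^\theta$. Irreducible modules are named by their dimensions, $2A_1$ means $A_1+A_1$, and $T$ denotes a one-dimensional centre.

\subsection{Twisted traces and Chevalley involutions}
A \emph{graded module} is a unitary $\g{h}$-module $V$ with a unitary map $y$ such that $y^2$ is a scalar and $yXy^{-1}=\vartheta X$ on $V$. Its \emph{twisted trace} is
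\[
\tau_V(X)=\tr(ye^X),\qquad X\in\g{t}^+.
\]
It is analytic and multiplicative under tensor products, so it vanishes identically on a tensor product only if it does so on a factor. For $V=\g{u}_\C$ and $y=\theta$ it is the difference of the characters of $\g{k}$ and $\g{p}$. Thus, for $\g{g}$ absolutely simple, the spectrum amounts to the $\g{h}$-module $\g{u}$ and its twisted trace.

\begin{lemma}\label{l:tw}
\begin{enumerate}[i)]
\item If $V$ is multiplicity free over $\g{h}$, then $\tau_V=0$ if and only if $y$ preserves no irreducible constituent.
\item A graded module is determined by the $\g{h}$-module $V$, the scalar $y^2$ and $\tau_V$. If $\g{h}$ and $y$ preserve orthogonal or symplectic forms, the isomorphism can be chosen to preserve them too.
\end{enumerate}
\end{lemma}

\begin{proof}
Isotypic components interchanged by $y$ contribute nothing to $\tau_V$, and their sum is determined by either of them. On the component of a $\vartheta$-invariant irreducible module $E$ we have $y=y_E\otimes y'$ with $y'^2$ scalar, and the contribution is $\tr(y')\tau_E$. The $\tau_E$ are linearly independent, since their leading terms are given by the restrictions of the highest weights to $\g{t}^+$, and these are distinct. Finally, equivalent orthogonal or symplectic representations of a compact group are conjugate in the orthogonal or symplectic group.
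\end{proof}

\begin{remark}\label{r:free}
Suppose that $\g{h}\subset\g{su}(V)$, $\g{so}(V)$ or $\g{sp}(V)$ contains its centralizer. By Schur's lemma, the complex module $V$ is multiplicity free. In the first case $\g{s}$ contains all traceless imaginary block scalars. In the other two, each constituent that is not self-dual is a weight space of $\g{s}$. So, in these two cases, if $\vartheta$ is trivial on $\g{s}$ and $\tau_V=0$, then $V$ is an orthogonal sum of pairs $E\oplus yE$ of inequivalent irreducible modules, which are orthogonal or symplectic respectively.
\end{remark}

By Adams~\cite[Theorem~1.2]{Ad}, a real reductive group has an involution sending every semisimple element to a real conjugate of its inverse. Applying this to a generic element of a Cartan subgroup and using the polar decomposition, we obtain for each $\theta$-invariant Cartan subalgebra of $\g{u}$ an automorphism $\omega_{\g{u}}$ that equals $-1$ on it and commutes with $\theta$. Let $\omega$ be such a \emph{Chevalley involution} of $\g{h}$ for $\g{t}$, and put
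\[
f^*=\omega_{\g{u}}\,f\,\omega .
\]
Up to $\sim$, this does not depend on $\omega_{\g{u}}$. Characters and twisted traces of real modules with $y^2=1$ are even functions, so $f$, $f\omega$ and $f^*$ have the same spectrum. Note that $\omega$ preserves every ideal of $\g{h}$.

\subsection{Adjoint eigenvalues}
The next lemma is well known with the smallest representation in place of the adjoint one, see~\cite{Me}.

\begin{lemma}\label{l:adj}
Let $\g{u}$ be exceptional. If two linear maps from $\g{t}$ to Cartan subalgebras of $\g{u}$ give the same weights on $\g{u}$, they are conjugate under $\Aut(\g{u})$.
\end{lemma}

\begin{proof}
The automorphism group of the root system is finite, so it suffices to show that the polynomials $P_d=\sum_\alpha\alpha^d$, summed over all roots, separate its orbits. Let $I_d$ denote the basic invariant of degree $d$ of the Weyl group.

Let $\zeta$ be a primitive $m$-th root of unity. Let $p\ge5$ be a prime not dividing $m$, with $p\ne5$ for $\g{e}_8$. The Killing form $\mathcal{B}$ is non-degenerate modulo $p$ on the coroot lattice. Suppose $v$ has coordinates in $\Z[\zeta]$, not all divisible by $p$, and let $v'$ be its Galois conjugate under $\zeta\mapsto\zeta^p$. For $Y$ in the coroot lattice,
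\[
\sum_\alpha\alpha(v)^p\alpha(Y)\equiv\sum_\alpha\alpha(v')\alpha(Y)=\mathcal{B}(v',Y)\pmod p .
\]
Hence the differential of $P_{p+1}$ does not vanish at $v$.

Take for $v$ an eigenvector of a Coxeter element, with $m$ the Coxeter number. All $I_d$ with $d<m$ vanish at $v$, so decomposable invariants of degree at most $m$ have zero differential there. Therefore we can choose $I_d=P_d$ in all degrees, except $10$ for $\g{e}_7$ and $5,9$ for $\g{e}_6$.

Next let $m=5$ and $v=(1,\zeta,\dots,\zeta^4)$ in a subsystem $A_4$. The tenth powers of its eigenvalues sum to $-6250$, $615$ and $5$ on the modules $24$, $10$ and $5$. So $P_{10}(v)=-6250+6\cdot615+8\cdot5\neq0$ in $\g{e}_7$, and $P_{10}(v)=-6250+4\cdot615+2\cdot5\ne0$ in $\g{e}_6$. Only invariants of degree divisible by $5$ can be non-zero at $v$. This settles $\g{e}_7$, and shows that $I_5^2$ occurs in $P_{10}$ for $\g{e}_6$.

Finally, the Weyl group of $\g{e}_6$ has an eigenvector with $m=9$, at which all $I_d$ except $I_9$ vanish. The primes $13$ and $17$ show that $I_5I_9$ occurs in $P_{14}$ and $I_9^2$ in $P_{18}$. So the $P_d$ determine $(I_5,I_9)$ up to a common sign, and this sign is changed by $-1$.
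\end{proof}

\section{Orthogonal modules of small dimension}\label{s:orth}

In this section $\vartheta$ is trivial on $\g{s}$. Let $V$ be a Euclidean space of dimension at most $16$, let $y$ be an orthogonal involution with eigenspaces $V^\pm$, and let $f\colon\g{h}\to\g{so}(V)$ satisfy $\Ad(y)f=f\vartheta$. We decompose $V$ into \emph{blocks}, that is, minimal subspaces invariant under $\g{h}$ and $y$.

For an invariant subspace $B$, let $B_0^\pm\subset B^\pm$ be the subspace annihilated by $\g{t}^+$. Then $\dim B_0^\pm\equiv\dim B^\pm\pmod 2$. A block is \emph{special} if $\dim B_0^+$ or $\dim B_0^-$ is even and positive. If $\vartheta$ interchanges two ideals, a prime marks the modules of the second.

\begin{lemma}\label{l:blocks}
Up to the sign of $y$, the special blocks are among those in Table~\ref{tab:blocks}.
\end{lemma}

\begin{table}[h]
\caption{Special blocks.}\label{tab:blocks}
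\begin{tabular}{clcc}
& $B_\C$ & $\dim B_0^\pm$ & $\dim B^\pm$\\ \hline
1 & $8$ of $A_2$; $10$, $14$ of $B_2$; $14$ of $G_2$, $C_3$ \ ($\vartheta$ inner) & $(2,0)$ & \\
2 & $15$ of $A_3$ \ ($\vartheta$ outer) & $(2,1)$ & \\
3 & $8\oplus8'$ of $2A_2$ & $(2,2)$ & $(8,8)$\\
4 & $3\otimes3'$ of $2A_1$ & $(2,1)$ & $(6,3)$\\
5 & $4\otimes4'$ of $2A_1$, $2C_2$ or $4A_1$ & $(2,2)$ & $(10,6)$\\
6 & $6\oplus\bar6$ of $A_2$ \ ($\vartheta$ outer) & $(2,2)$ & $(6,6)$\\
7 & $(2\otimes4')\oplus(4\otimes2')$ of $2A_1$ & $(2,2)$ & $(8,8)$
\end{tabular}
\end{table}

\begin{proof}
Let $E$ be a non-trivial irreducible constituent of $B_\C$ whose zero weight space for $\g{t}^+$ has dimension $e>0$. Either $\dim E\le8$, or $E=B_\C$ is self-dual and $\vartheta$-invariant. The centre acts trivially, and $E$ is a tensor product over the $\vartheta$-orbits of simple ideals in which every factor has a zero weight. The modules of these dimensions give the following possibilities.
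\begin{enumerate}[(Z1)]
\item One simple ideal acts, and $\vartheta$ is inner on it or moves it: the odd-dimensional modules of $A_1$, the natural module of $B_n$, and $7$ of $G_2$ ($e=1$); the modules in row~1 ($e=2$); $15$ of $A_3$ ($e=3$).
\item One simple ideal acts, and $\vartheta$ is outer on it: the natural modules of $A_2,A_4,A_6$ and their duals ($e=1$); $6,\bar6,8$ of $A_2$ and the natural module of $D_n$, $n\ge3$ ($e=2$); $15$ of $A_3$ ($e=3$).
\item Two interchanged ideals act: $2\otimes2'$, $2\otimes4'$ ($e=2$) and $3\otimes3'$ ($e=3$) of $2A_1$; $4\otimes4'$ of $2A_1$ or $2C_2$ ($e=4$).
\item Two orbits act: $3\otimes3$ and $3\otimes5$ ($e=1$), $3\otimes2\otimes2'$ ($e=2$), and $(2\otimes2')\otimes(2\otimes2')$ ($e=4$).
\end{enumerate}
The $\vartheta$-invariant modules in this list are complexifications of blocks. For them, $y$ is scalar on $B_0$ if $e=1$ or in case (Z1). Otherwise its eigenspaces have dimensions $(1,1)$, $(2,1)$ or $(2,2)$ according as $e=2$, $3$ or $4$. For the remaining modules, $B_\C=E\oplus yE$ and $\dim B_0^\pm=e$.
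\end{proof}

Let $K_V=\s{O}(V^+)\times\s{O}(V^-)$, and let $\delta=(\delta^+,\delta^-)$ be the pair of determinants. By Lemma~\ref{l:tw}, some $u\in K_V$ preserves all blocks and satisfies $\Ad(u)f=f\omega$.

Choose $w\in K_V$ inducing a Chevalley involution of $\g{so}(V)$, so that $f^*=\Ad(wu)f$. If $\dim V$ is even, then $\det w=(-1)^{\dim V/2}$. If $\dim V^-$ is even, we use a Cartan subalgebra of $K_V$. Then $\delta^\pm(w)=(-1)^{\dim V^\pm/2}$ whenever $\dim V^\pm$ is even.

\begin{lemma}\label{l:orient}
\begin{enumerate}[i)]
\item Suppose that $\dim V^-$ is even, $V_0^+\ne0\ne V_0^-$, and $V$ is not the block in row~7. If $x\in K_V$ and $\delta(x)=(-1,-1)$, then $\Ad(x)f$ is conjugate to $f$ or to $f^*$ under the identity component of $K_V$.
\item Suppose that all blocks have even dimension, that exactly one of them has a zero weight for $\g{t}$, and that it is not $8\oplus8'$. Then $\det(wu)=-1$.
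\item Suppose that $V_\C$ is multiplicity free and has an orthogonal constituent of odd dimension, and that $V$ is not the module $3\oplus5\oplus3'\oplus5'$ of $2A_1$. Then some $r\in K_V$ with $\det r=-1$ satisfies $\Ad(r)f\in\{f,f^*,f\alpha\}$. Here $\alpha$ equals $\vartheta$ on two interchanged ideals $A_1$ and is trivial on the complementary ideal, and it is needed only if $\dim V\ge12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $u$ anticommutes with a skew-symmetric map on a space of even dimension $n$, whose kernel $N$ has dimension $n_0$. Then $u$ is antilinear for a complex structure on $N^\perp$, and so
\begin{equation}\label{e:det}
(-1)^{n/2}\det u=(-1)^{n_0/2}\det(u|_N).
\end{equation}
On an adjoint module, $u=\pm\omega$ is scalar on the zero weight space of $\g{t}$. The same holds for the modules $14=S^2_0\R^5$ of $B_2$ and $14=\Lambda^2_0\C^6$ of $C_3$, since the element $-1$ of the Weyl group acts trivially on their zero weight spaces.

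\emph{i)} It suffices to find $z$, acting by signs on the blocks, such that $\delta(z)$ or $\delta(wuz)$ equals $(-1,-1)$. Suppose the first is impossible. Then we may assume that $\dim B^-$ is even for all blocks $B$, replacing $y$ by $-y$ if necessary when $\dim V$ is even. We have
\[
\delta^-(wu)=\prod_B\kappa(B),\qquad \kappa(B)=(-1)^{\dim B^-/2}\det(u|_{B^-}).
\]
By~\eqref{e:det}, $\kappa(B)=1$ if $B_0^-=0$. Otherwise $B$ is special, and we claim that $\kappa(B)=-1$. In rows 1--3, $u$ is scalar on the plane $B_0^-$, and~\eqref{e:det} applies. In rows 4--6, $\dim B^-$ is $6$ or $10$. Here $\det(u|_{B^-})=1$, because $\omega$ (rows 4 and 5) or $\omega\vartheta$ (row 6) is induced by the connected group of $\g{h}^\vartheta$.

Two special blocks with $B_0^-\neq0$ would both have dimension $8$, forcing $V_0^+=0$. Hence $\delta^-(wu)=-1$. If some $B^+$ has odd dimension, the sign on $B$ adjusts $\delta^+$. Otherwise the same argument gives $\delta^+(wu)=-1$.

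\emph{ii)} By (Z1) and (Z4) for $\vartheta=1$, the block is one of the modules of row~1, or it is $E\oplus yE$ with $\dim E\in\{3,5,7\}$. In each case the zero weight space is a plane on which $u$ is scalar; in the last case, $u$ preserves $E$ and commutes with $y$. Now use~\eqref{e:det}.

\emph{iii)} If a block has odd dimension, let $r$ change its sign. Otherwise there is a block $E\oplus yE$ with $\dim E\in\{3,5,7\}$. If no other block has a zero weight for $\g{t}$, take $r=wu$.

In the remaining case there are two such blocks. One is $3\oplus3'$, and the other is $3\oplus3'$, $8$, $5\oplus5'$ or $10$. Two blocks $3\oplus3'$ belong to different ideals $2A_1$, and at most one of these acts on the complement, which has dimension at most $4$. So, outside the excluded case, the ideal acting on some block $3\oplus3'$ acts on no other block. Let $r$ equal $y$ on that block and $1$ elsewhere.
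\end{proof}

\section{Subalgebras with the same weights}\label{s:weights}

In this section no Cartan involutions are fixed, and $\g{u}$ is a compact exceptional Lie algebra. We begin with $\g{x}_1$ and $\g{x}_2$. Let $X_1\subset X_2$ be the corresponding connected subgroups of $\s{E}_8$.

\begin{lemma}\label{l:x}
The centralizers of $\g{x}_1$ and $\g{x}_2$ in $\s{E}_8$ are $\Sym_4$ and $\Alt_4$. There is an involution $\sigma$, commuting with $\Sym_4$ and interchanging the two ideals, such that the normalizer of $\g{x}_i$ is $X_i\rtimes(\Sym_4\times\langle\sigma\rangle)$. In this group, the involutions interchanging the ideals form three classes, represented by $\sigma$, $\sigma(12)$ and $\sigma(12)(34)$. The first defines $\g{e}_8^{-24}$. The other two define $\g{e}_8^8$ and give the same spectrum.
\end{lemma}

\begin{proof}
All three $8$-dimensional modules of $\g{so}_8$ restrict to the adjoint module of $\g{su}_3$, and so to $3\oplus5$ on $\g{so}_3$. Thus
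\begin{equation}\label{e:e8}
\g{e}_8=\g{so}_8\oplus\g{so}_8\oplus3\,(8\otimes8').
\end{equation}
Each $\g{so}_8$ is the centralizer of one ideal of $\g{x}_1$. Hence the centralizer $C$ of $\g{x}_1$ lies in the group $(\s{Spin}_8\cdot\s{Spin}_8).\Sym_3$ preserving both. The subalgebra $\g{so}_3\subset\g{so}_8$ has trivial centralizer in $\s{PSO}_8$, and its class is stable under all automorphisms. So $C$ is an extension of $\Sym_3$ by the centre $\Z_2^2$ with faithful action, that is, $C\cong\Sym_4$.

The group $\Sym_4$ has neither centre nor outer automorphisms, and an element of $\s{SO}_{16}$ interchanges the two ideals. Therefore the normalizer of $\g{x}_1$ is $C\times(X_1\rtimes\langle\sigma\rangle)$.

An outer automorphism of order three of $\g{so}_8$ fixes $\g{g}_2$ or $\g{su}_3$, and $\g{g}_2$ does not contain our $\g{so}_3$. So $\g{x}_2$ is the fixed algebra of $\Alt_4$, and transpositions act on both its ideals by outer automorphisms. All subgroups $\s{SO}_3$ of $\s{PSU}_3$ are conjugate and self-normalizing, which gives the normalizer of $\g{x}_2$. The involutions in a coset $X_i\sigma\pi$ with $\pi^2=1$ are all conjugate under $X_i$, and the three classes follow.

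For $\g{x}_1$, only $3\otimes3'$ and $5\otimes5'$ contribute to the twisted trace of $\sigma\pi$. Their multiplicity spaces are irreducible $3$-dimensional modules of $\Sym_4$, on which $\sigma$ is scalar. Let $a$ and $b$ be the traces of $\sigma\pi$ on them. They are $\pm3$ if $\pi=1$, and $\pm1$ otherwise. The trace $3a+5b$ of an involution on $\g{e}_8$ is $24$ or $-8$. Hence $a=b=3$ for $\pi=1$, and $a=b=-1$ in both other cases.

For $\g{x}_2$, the restrictions of $\sigma(12)$ and $\sigma(12)(34)$ are conjugate by the Chevalley involution of one ideal, and this involution preserves the module~\eqref{e:e8}. Only $8\otimes8'$ contributes to the twisted trace, which is therefore determined by its value $-8$ at $0$.
\end{proof}

We use the following known facts.
\begin{enumerate}[(F1)]
\item Two homomorphisms from $\g{h}$ to a simple algebra that agree on $\g{t}$ are conjugate by an inner automorphism if $\g{h}=A_1$ (Malcev), if the target has type $A$, $B$ or $C$, or if $\g{h}$ is semisimple and the target is $G_2$ or $F_4$~\cite[Theorem~3]{Mi}.
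\item Two simple subalgebras of $\g{u}$ with the same constituents on $\g{u}$ are conjugate under $\Aut(\g{u})$, unless they are conjugate to diagonal subalgebras of $\g{x}_2$~\cite[Theorem~4]{LS1}.
\item A subalgebra $\g{so}_8$ of $\g{u}$ commuting with a two-dimensional torus is regular. Its centralizer in $\g{e}_6$, $\g{e}_7$, $\g{e}_8$ is $2T$, $3A_1$, $\g{so}_8$ respectively.
\item Let $H\ne U$ be a simple subgroup of $U$ with trivial centre. Suppose that $H$ has type $D_{2m}$, or that $\g{u}=\g{e}_6$ and the module $27$ is self-dual over $\g{h}$. Then its normalizer induces all automorphisms of $H$.
\end{enumerate}
The last two are read off from the lists of simple subalgebras and their normalizers in \cite[Table~25]{Dy}, \cite{LS1}, \cite{LS2} and~\cite{Mi}. The only groups in (F4) that have outer automorphisms are $\s{PSO}_8$ in $\s{E}_7$ and $\s{E}_8$, and the two subgroups $\s{PSU}_3$ of $\s{E}_6$ of Dynkin index $3$ and $9$.

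For semisimple $\g{h}$, the linearly equivalent non-conjugate embeddings were determined in~\cite{Mi}. We need the following form of that result, which allows a centre.

\begin{proposition}\label{p:complex}
Let $f,f'\colon\g{h}\to\g{u}$ be injective and agree on $\g{t}$. Then $f'$ is $U$-conjugate to $f$ or to $f^*$, unless $f(\g{h})$ is conjugate to $\g{x}_2$ or to a diagonal subalgebra of $\g{x}_2$. In the case of $\g{x}_2$, it is conjugate to $f\beta$, where $\beta$ equals $1$ or $\omega$ on each ideal.
\end{proposition}

\begin{proof}
Choose $\omega_{\g{u}}$ so that $f^*$ agrees with $f$ on $\g{t}$. Consider first homomorphisms to $\g{so}(V)$ with $\dim V\le16$ even. Here $f'=\Ad(r)f$ for some $r\in\s{O}(V)$ commuting with $f(\g{t})$. If $\det r=-1$, then $V$ has a zero weight. Changing the sign of an odd-dimensional block, or using Lemma~\ref{l:orient}~\emph{ii)} with $y=1$, we see that $f'$ is $\s{SO}(V)$-conjugate to $f$ or $f^*$. The only exception is when $V$ is the sum of two adjoint modules of type $A_2$.

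For exceptional targets we argue by induction on $\dim\g{u}$. Let $H\subset U$ be the connected subgroup with Lie algebra $f(\g{h})$.

\emph{Step 1: $H$ has a central element $z\ne1$.} Since $z\in\exp f(\g{t})$, the maps $f$, $f'$ and $f^*$ take values in $\g{u}^z$. The diagram of $\g{u}^z$ is a proper subdiagram of the extended Dynkin diagram, so at most one of its simple ideals is not of type $A$. The central components of the three maps agree, and their components in ideals of type $A$, $B$ or $C$ are conjugate. For an ideal of type $D$ or $E$, use the preceding paragraph or induction. The exceptional module of $\g{so}_{16}$ does not occur, because $H$ would then have trivial centre by~\eqref{e:e8}.

\emph{Step 2: $H$ is simple with trivial centre.} We may assume $H\neq U$. By (F2) and (F4), $f'$ is conjugate to $f$, $f^*$, $f\omega$ or $\omega_{\g{u}}f$. This suffices if $\omega_{\g{u}}$ is inner. For $\g{e}_6$, the last two cases force $27$ to be self-dual over $\g{h}$, and then $f\omega$ is conjugate to $f$ by (F4).

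\emph{Step 3: $H$ has trivial centre and is not simple.} Write $\g{h}=\g{h}_1\oplus\g{h}_2$ with $\g{h}_2$ simple, and of type $A_1$ if possible. By Step~1, after conjugating and perhaps replacing $f$ by $f^*$, the two maps agree on $\g{h}_1\oplus(\g{t}\cap\g{h}_2)$. Both send $\g{h}_2$ to the centralizer $\g{z}$ of $f(\g{h}_1)$. By (F1) we are done, unless $\g{h}$ has no ideal $A_1$ and $\g{z}$ has an ideal $D_n$ with $n\ge4$, or $E_n$.

In that case (F3) gives $\g{u}=\g{e}_8$ and $H_1\subset\s{Spin}_8$. Since $H_1$ has trivial centre and no factor $A_1$, it is $\s{G}_2$ or $\s{PSU}_3$. The first has $\g{z}=\g{f}_4$, so $H_1=\s{PSU}_3$ and $\g{z}=\g{so}_8$. By the first paragraph, conjugacy in $\g{so}_8$ can fail only for the adjoint module of $A_2$, and then the two classes differ by $\omega$.
\end{proof}

Diagonal subalgebras of $\g{x}_2$ commute with a circle in $\s{SO}_{16}$, so they are never envelopes.

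\section{Congruence in exceptional symmetric spaces of type III}\label{s:III}

Let $\g{g}$ be absolutely simple, with compact dual $(\g{u},\theta)$. We call $f\colon\g{h}\to\g{u}$ an \emph{envelope} if it is dual to the inclusion of some $\hat{\g{g}}_\Sigma$. We keep the letter $\g{a}$ for the $(-1)$-eigenspace of $\vartheta$ on $\g{s}$.

If $f(\g{h})$ lies in a subalgebra $\g{m}$, its projection to an ideal of $\g{m}$ contains its own centralizer in that ideal, and this centralizer lies in $f(\g{s})$. So Remark~\ref{r:free} applies to all such projections.

An automorphism $\alpha$ of $\g{h}$ is \emph{admissible} if it commutes with $\vartheta$, is trivial on $\g{s}$, and preserves every $\vartheta$-invariant ideal.

\subsection{Compact centralizers}

\begin{lemma}\label{l:kac}
Let $c\in U$ have order $2^k>1$. Suppose that $\theta$ inverts $c$ and is trivial on the centre of $\g{u}^c$. Then $\g{u}^c$ and the $(-1)$-eigenspace $W$ of $c$ on $\g{u}_\C$ appear in Table~\ref{tab:c}.
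\end{lemma}

\begin{table}[h]
\caption{The possibilities for $c$.}\label{tab:c}
\begin{tabular}{l|ll|ll}
& \multicolumn{2}{c|}{order $2$} & \multicolumn{2}{c}{order $4$}\\
$\g{u}$ & $\g{u}^c$ & $W$ & $\g{u}^c\subset\g{u}^{c^2}$ & $W$\\ \hline
$\g{g}_2$ & $2A_1$ & $2\otimes4$ & & \\ \hline
$\g{f}_4$ & $B_4$ & $16$ & $A_3+A_1\subset B_4$ & $6\otimes3$\\
& $A_1+C_3$ & $2\otimes14$ & & \\ \hline
$\g{e}_6$ & $D_5+T$ & $16\oplus\overline{16}$ & $A_3+2A_1+T\subset D_5+T$ & $6\otimes4$\\
& $A_1+A_5$ & $2\otimes20$ & & \\ \hline
$\g{e}_7$ & $A_1+D_6$ & $2\otimes32$ & $2A_3+A_1\subset D_6+A_1$ & $6\otimes6$\\
& $E_6+T$ & $27\oplus\overline{27}$ & $D_4+2A_1+T\subset D_6+A_1$ & $(8\otimes4)\oplus1\oplus\bar1$\\
& $A_7$ & $70$ & & \\ \hline
$\g{e}_8$ & $D_8$ & $128$ & $A_3+D_5\subset D_8$ & $6\otimes10$\\
& $A_1+E_7$ & $2\otimes56$ & $A_1+A_7\subset A_1+E_7$ & $70$
\end{tabular}
\end{table}

\begin{proof}
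Write $c=\exp X$ with $X$ in a $\theta$-invariant Cartan subalgebra of $\g{u}^c$. Since $\exp(X+\theta X)=1$, the map $Y\mapsto X+\theta X-\theta Y$ permutes the alcoves. It fixes $X$. The face containing $X$ in its interior is parallel to the centre of $\g{u}^c$, so the map is a point reflection on this face.

A centrally symmetric simplex is a point or a segment. So $X$ is a vertex, or the midpoint of an edge whose ends are interchanged by a symmetry of the extended Dynkin diagram. If these vertices have mark $m$, then $c$ has order $m$ or $2m$ respectively. The table lists all such vertices and edges with $m\in\{1,2,4\}$ and $c\neq1$; compare~\cite[Chapter~X, \S5]{He}.
\end{proof}

\begin{proposition}\label{p:compact}
Let $f$ and $f'$ be envelopes with $\g{a}=0$ that are $U$-conjugate and have the same twisted trace on $\g{u}$. Then $f'\sim f^*$, or $f'\sim f\alpha$ with $\alpha$ admissible, unless $f(\g{h})$ is conjugate to $\g{x}_1$ and $\vartheta$ interchanges its ideals.
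\end{proposition}

\begin{proof}
Identify $\g{h}$ with $f(\g{h})$. Since $\g{a}=0$, $\theta$ is trivial on the centralizer of $\g{h}_0$. Write $f'=\Ad(g)f$ and $g^{-1}\theta g=c\theta$. Then $c$ centralizes $\g{h}$ and is inverted by $\theta$. A power of $c$ lies in $\exp\g{s}$ and is fixed by $\theta$, so $c$ has finite order.

Replacing $g$ by $gc^{-j}$ replaces $c$ by $c^{2j+1}$. So we may assume that the order of $c$ is a power of $2$. If $c=1$ we are done. Otherwise Lemma~\ref{l:kac} applies, because the centre of $\g{u}^c$ lies in $\g{s}$.

The involution $\theta$ interchanges the eigenspaces of $c$ for $i$ and $-i$. Therefore the equality of the twisted traces says precisely that
\begin{equation}\label{e:W}
\tau_W=0 .
\end{equation}
This holds separately on each weight space of $\g{s}$ in $W$. We shall use repeatedly:
\begin{equation}\label{e:x}
\text{if }x\in U\text{ and }x\theta x^{-1}=c^{\pm1}\theta,\text{ then }f'\sim\Ad(x^{-1})f .
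\end{equation}
Indeed, $gx$ or $gcx$ commutes with $\theta$.

The projection of $\g{h}$ to a $\theta$-invariant ideal $A_1$ of $\g{u}^c$ is the whole ideal or a Cartan subalgebra fixed by $\theta$. In both cases, irreducible modules of that ideal have non-zero twisted trace, so such tensor factors can be cancelled in~\eqref{e:W}. If $\theta$ is non-trivial on the ideal, then a simple ideal $\g{b}$ of $\g{h}_0$ projects onto it.

\smallskip
\emph{Case 1: $\g{u}^c=2A_1$, $E_6+T$, $D_4+2A_1+T$ or $A_1+C_3$.} We show that these contradict~\eqref{e:W}. The first has just been excluded. In the next two, $T$ has a weight space of odd dimension in $W$, on which $\theta$ has non-zero trace.

In the last, $\theta$ acts on $C_3$ by an element $y\in\s{Sp}(V)$, where $\dim_\C V=6$. Let $\mu_j^{\pm1}$ be the eigenvalues of $ye^X$, and $a_j=\mu_j+\mu_j^{-1}$. Then~\eqref{e:W} reads $a_1a_2a_3+a_1+a_2+a_3=0$. This fails at $X=0$ if $y^2=1$. Hence $y^2=-1$, and $a_j=2\sin\lambda_j$ for linear forms $\lambda_j$. The terms of degree one and three give $\sum\lambda_j=0$ and $7\lambda_1\lambda_2\lambda_3=0$. So $\tau_V=\sum a_j=0$. By Remark~\ref{r:free}, $\dim V$ is divisible by $4$, which is false.

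\smallskip
\emph{Case 2: $\g{u}^c=A_1+A_5$.} Here $\tau_{\Lambda^3V}=0$ for $V=\C^6$. Suppose $V=\bigoplus V_i$ is reducible. The weight spaces of $\g{s}$ in $\Lambda^3V$ are the products $\bigotimes\Lambda^{k_i}V_i$. One of them is irreducible, contrary to Lemma~\ref{l:tw}, unless the dimensions are $(5,1)$. In that case $\theta$ is inner on $A_5$, since it fixes $\g{s}$. Its trace on $\Lambda^2V_1\otimes V_2$ is then proportional to $t^2-5$ for an integer $t$, and is non-zero. So $V$ is irreducible.

If $\theta$ is trivial on $A_1$, the real form of $A_5$ is $\g{su}_6$, $\g{su}_{2,4}$ or $\g{su}^*_6$. The trace on $\Lambda^3V$ then has absolute value $20$, $4$ or $8$. Hence $\theta$ is non-trivial on $A_1$, and $\g{b}$ is defined.

If $\g{b}$ acted non-trivially on $V$, then $V=6$ or $2\otimes3$, and some $\vartheta$-invariant ideal $A_1$ would have only odd weights on $V$. Its highest weight space in $\Lambda^3V$ would be a line, contradicting~\eqref{e:W}. So $\g{b}$ is the ideal $A_1$ of $\g{u}^c$. A Weyl group representative $x$ in its group $\s{SU}_2$ satisfies $x\theta x^{-1}=c\theta$ and induces an admissible automorphism of $\g{h}$.

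\smallskip
\emph{Case 3: $\g{u}^c=A_7$ or $A_1+A_7$.} Here $W=\Lambda^4V$ for $V=\C^8$. The possible real forms of $A_7$ are $\g{su}_8$, $\g{su}_{2,6}$, $\g{su}_{4,4}$, $\g{su}_8^*$ and $\g{sl}_8(\R)$. The trace of $\theta$ on $W$ has absolute value $70$, $10$, $6$, $16$ and $0$ respectively. So $\theta$ is complex conjugation on $\g{su}_8$ and, up to sign, the Hodge star on $W$. If $\pm i\lambda_j$ are the weights of $\g{t}^+\subset\g{so}_8$, then $\tau_W=\pm\prod2\sin\lambda_j$. Thus $V$ has a zero weight for $\g{t}^+$.

If $V$ were reducible, $\theta$ would fix all traceless block scalars. Then $V$ would consist of two conjugate constituents, and would have no zero weight. So $V$ is irreducible, and $\vartheta$ carries it to its dual. By (Z1)--(Z3), $\R^8$ is the natural module of some $\g{so}_{p,8-p}$, or the adjoint module of a real form of $A_2$.

A reflection, or $\omega$ in the second case, gives $r\in\s{O}_8$ with $\det r=-1$ that induces an admissible automorphism. Put $x=\zeta r\in\s{SU}_8$ with $\zeta^8=-1$. Then $x\theta x^{-1}\theta^{-1}$ is the image of the generator $\zeta^2$ of the centre of $\s{SU}_8$, which is $c^{\pm1}$.

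\smallskip
In the remaining cases let $\g{m}=\g{u}^c$ if $c^2=1$, and $\g{m}=\g{u}^{c^2}$ otherwise. Since $\theta$ fixes the centre of $\g{m}$ and preserves the module $\g{u}/\g{m}$, it is inner on $\g{m}$. We define $f^*$ using a Cartan subalgebra of $\g{m}$ that is fixed by $\theta$ and contains $\g{t}^+$. Then $f^*=f$ on $\g{t}^+$. In an ideal $T$ or $A_1$ of $\g{m}$, the components of $f$ and $f^*$ are conjugate by an element of the corresponding torus.

\smallskip
\emph{Case 4: $\g{u}^c=B_4$, $D_5+T$, $A_1+D_6$ or $D_8$.} On the orthogonal ideal, $\theta$ is given by $y\in\s{SO}(V)$ with $y^2=\pm1$, and $c$ is the image of $-1\in\s{Spin}(V)$. Let $\chi^\pm$ be the twisted traces on the half-spin modules, where $\chi^+=0$ by~\eqref{e:W}. Up to sign,
\[
(\chi^+\pm\chi^-)^2=\det(1\pm ye^X).
\]

Suppose first that $\chi^-\ne0$. Then $\dim V$ is $12$ or $16$, because $\chi^-=\overline{\chi^+}$ for $D_5$. The two determinants are non-zero and have constant ratio. On the complex line through a generic $X$, write the eigenvalues as $(\epsilon_je^{-t\lambda_j})^{\pm1}$ with $\lambda_j\ge0$. Then $\epsilon_j=\pm i$ whenever $\lambda_j=0$, and
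\[
\sum_{\lambda_j>0}\artanh(\epsilon_je^{-t\lambda_j})=0\qquad(t\gg0).
\]
The $\epsilon_j$ agree up to sign, so the terms with a given $\lambda_j$ combine into a multiple of one function. Comparing rates of decay, we find that each multiple is zero. Hence $\tau_V=0$.

By Remark~\ref{r:free}, $V=V_1\oplus yV_1$ for an $\g{h}$-submodule $V_1$. The sign change $x$ on $V_1$ lies in $\s{SO}(V)$, centralizes $\g{h}$ and anticommutes with $y$. The commutator of their lifts acts by $-1$ on exactly one half-spin module, and the twisted trace on that module must vanish. So this commutator maps to $c$, and $f'\sim f$ by~\eqref{e:x}.

Now suppose $\chi^-=0$. Both determinants vanish identically, so $y^2=1$ and $V_0^\pm\ne0$. The same holds for $B_4$, where the square of the spin character is $\frac12\det(1+ye^X)$ and $\dim V^+$ is odd. For unit vectors $v^\pm\in V^\pm$, the element $x=v^+v^-\in\s{Spin}(V)$ anticommutes with a lift of $y$. By~\eqref{e:x} and Lemma~\ref{l:orient}~\emph{i)}, $f'\sim f$ or $f'\sim f^*$, unless $V=E\oplus yE$ with $E=2\otimes4'$.

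In this last case consider the centre $\{1,c,x,cx\}$ of $\s{Spin}(E)\cdot\s{Spin}(yE)\subset U$. If $\theta$ moves $x$, then $x\theta x^{-1}=c\theta$ and $f'\sim f$. Otherwise $\theta$ preserves all three subalgebras $\g{so}_{16}$ containing $\g{so}(E)\oplus\g{so}(yE)$. One half-spin module of $\g{so}(E)$ restricts to $3\oplus5'$. The natural module of the corresponding $\g{so}_{16}$ is $3\oplus5'\oplus3'\oplus5$, so $\g{h}$ is conjugate to $\g{x}_1$.

\smallskip
\emph{Case 5: the other four elements of order $4$.} Here $\g{m}$ has an ideal $\g{so}(V)$, with $V=V_1\oplus V_2$, $\dim V_1=6$ and $W=V_1\otimes V_2$. If $\dim V_i$ is $6$ or $10$, the two lifts of the sign change on $V_i$ map to $c^{\pm1}$.

Let $y\in\s{SO}(V)$ induce $\theta$. If $y$ interchanged $V_1$ and $V_2$, its trace on $W$ would be $\pm6$. So it preserves them. As $\theta$ inverts $c$, we have $\det(y|_{V_1})=-1$, and hence $y^2=1$.

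By~\eqref{e:W}, $\tau_{V_i}=0$ for some $i$. A non-trivial irreducible orthogonal module has dimension at least $3$. So Remark~\ref{r:free} gives $V_i=E\oplus yE$ with $\dim E=3$ or $5$. Conjugation by the sign change $e$ on $E$ multiplies $y$ by the sign change on $V_i$. Unless $\g{h}$ is conjugate to $\g{x}_1$, take $r$ from Lemma~\ref{l:orient}~\emph{iii)}. A lift $x$ of $er^{-1}\in\s{SO}(V)$ satisfies the hypothesis of~\eqref{e:x}, and $\Ad(x^{-1})f$ is equivalent to $f$, $f^*$ or $f\alpha$.

\smallskip
\emph{Case 6: $\g{u}^c=A_1+E_7$.} Write $\theta=(y_0,y)\in\s{SU}_2\cdot\s{E}_7$, with $\s{E}_7$ simply connected. We have $\tau_{56}=0$. Elements of $\s{E}_7$ with square $1$ have trace $\pm8$ or $\pm56$. So $y^2=-1=y_0^2$, and $\g{b}$ is defined. Write $\g{h}=\g{b}\oplus\g{h}'$; then $\g{h}'\subset\g{e}_7$.

If $\g{b}$ has only even weights on $56$, then $c$ is the central element of its group $\s{SU}_2$, and we conclude as in Case~2. Assume therefore that it has odd weights.

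We claim that some $x\in\s{E}_7$ centralizes $\g{t}^+$ and satisfies $xyx^{-1}=-y$. Let $X$ be the $\g{e}_7$-component of a generic element of $\g{t}^+$. Let $Q\subset56$ be the $i$-eigenspace of $y$. Since $\tau_{56}=0$, the elements $X$ and $-X$ have the same eigenvalues on $Q$. There are two possibilities for the centralizer of $y$.
\begin{itemize}
\item It has type $A_7$, and $Q=\Lambda^2\C^8$. If $p_k$ are the power sums of $X$ on $\C^8$, its $k$-th power sum on $Q$ is
\[
(8-2^{k-1})p_k+\tfrac12\sum_{0<l<k}\tbinom kl p_lp_{k-l}.
\]
This gives $p_3=p_5=p_7=0$.
\item It has type $E_6+T$, and $Q=27_1\oplus1_{-3}$. The first power sum shows that $X\in\g{e}_6$. The traces on $27$ generate the invariants of $\g{e}_6$~\cite{Me}, so the odd invariants vanish at $X$.
\end{itemize}
In both cases $X$ and $-X$ are conjugate in the centralizer of $y$. The element $-1$ of the Weyl group of $\s{E}_7$ sends $(X,y)$ to $(-X,-y)$, and the claim follows.

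By~\eqref{e:x} we may assume $f'=\Ad(x^{-1})f$. Let $Z$ span $\g{b}^\vartheta$, and let $L$ be the centralizer of $Z$ in $\s{E}_7$. It is a proper subgroup containing $x$ and $y$, and $\g{h}'\subset\g{l}$.

By Kostant and Rallis~\cite{KR}, two normal $\g{sl}_2$-triples of a symmetric pair with the same semisimple element are conjugate under the isotropy group. Apply this in the centralizer of $\g{h}'$: homomorphisms that agree on $\g{h}'\oplus\R Z$ are equivalent. So it suffices to conjugate $f'|_{\g{h}'}$ to $f|_{\g{h}'}$ or $f^*|_{\g{h}'}$ by the connected group of $\g{l}^\theta$. The three maps have the same central component. They agree on $\g{t}^+$, so by Lemma~\ref{l:tw}~\emph{ii)} their components in ideals of type $A$ are conjugate by this group.

Take $Z$ dominant and use Bourbaki's numbering. The commutator of $x$ and $y$ is $-1=\alpha_2^\vee(-1)\alpha_5^\vee(-1)\alpha_7^\vee(-1)$. It lies in the derived group of $L$, so $\alpha_2,\alpha_5,\alpha_7$ are roots of $L$. Hence an ideal of $\g{l}$ not of type $A$ is $\g{so}(V)$, of type $D_4$, $D_5$ or $D_6$, with nodes $\{2,\dots,5\}$, $\{1,\dots,5\}$ or $\{2,\dots,7\}$. Let $x_1,y_1\in\s{SO}(V)$ be the components of $x$ and $y$.

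In the first two cases $x_1$ and $y_1$ commute, as $\alpha_2^\vee(-1)\alpha_5^\vee(-1)$ acts trivially on $V$; for $D_4$ we choose $V$ accordingly. In the third case they anticommute, so $\tau_V=0$. Moreover $\g{b}$, having odd weights, projects onto a root subalgebra of $\g{e}_7$ with centralizer $\g{so}(V)$. So Remark~\ref{r:free} applies to $\g{h}'\subset\g{so}(V)$, and $V=V_1\oplus y_1V_1$. Multiplying $x_1$ by the sign change on $V_1$ leaves $\Ad(x_1^{-1})f|_{\g{h}'}$ unchanged and makes $x_1$ commute with $y_1$.

Now either $x_1$ lies in the identity component of the centralizer of $y_1$, or $y_1^2=1$ and $\delta(x_1)=(-1,-1)$. In the latter case $V_0^\pm\ne0$, because $x_1$ centralizes $\g{t}^+$. Lemma~\ref{l:orient}~\emph{i)} completes the proof.
\end{proof}

\subsection{Arbitrary centralizers}

\begin{proposition}\label{p:III}
Proposition~\ref{p:compact} holds without the assumption $\g{a}=0$.
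\end{proposition}

\begin{proof}
Let $\g{a}\ne0$. Elements of $i\g{p}$ that are conjugate under $U$ are conjugate under $U^\theta$~\cite[Chapter~VII, \S8]{He}. So we may assume that $f=f'$ on $\g{a}$, and that $f'=\Ad(g)f$ with $g$ in the centralizer $L$ of $f(\g{a})$. Choose $f^*$ to agree with $f$ on $\g{t}$. The three maps take values in $\g{l}$ and have the same central component.

Since $U$ is adjoint, the centre $Z(L)$ is a torus whose character group has as a basis the simple roots outside $L$. The map $-\theta$ permutes this basis. Hence every element of $Z(L)$ inverted by $\theta$ has the form $s\theta(s)^{-1}$, and $L^\theta\to(L/Z(L))^\theta$ is onto. We may therefore test $\sim$ separately in each minimal $\theta$-invariant ideal of $[\g{l},\g{l}]$.

In an ideal fixed by $\theta$, or dual to $\g{sl}_n(\mathbb{F})$ with $\mathbb{F}=\R,\C,\mathbb{H}$, conjugacy by an inner automorphism implies $\sim$. Indeed, representations over $\mathbb{F}$ are determined by their complexifications. The Satake diagrams show that there is at most one other ideal $\g{m}$. It is dual to $\g{su}_{p,q}$, to $\g{sp}_3(\R)$, to $\g{so}_{p,q}$ with $p+q\le14$, to $\g{so}^*_{12}$, or to a real form of $E_6$ or $E_7$.

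The twisted trace vanishes on $\g{u}/\g{l}$, because $\theta$ interchanges opposite weight spaces of $\g{a}$. So the components of $f$ and $f'$ in $\g{m}$ have the same twisted trace on $\g{m}$. By the maximality of $\g{a}$, they are envelopes with $\g{a}=0$, after dividing by their common kernel. We claim that the conclusion holds for them.

If $\g{m}$ is exceptional, this is Proposition~\ref{p:compact}.

If $\g{m}=\g{su}(V)$, then $y$ and $g^{-1}yg$ differ by a scalar on each constituent $V_i$. The spaces $\operatorname{Hom}(V_i,V_j)$, $i\ne j$, are irreducible weight spaces of $\g{s}$. Comparing twisted traces on them shows that all the scalars agree.

If $\g{m}=\g{so}(V)$ or $\g{sp}(V)$, then $2\tau_{\g{m}}=\tau_V^2\mp\tr(y^2e^{2X})$. So the two twisted traces on $V$ agree up to sign. By Lemma~\ref{l:tw}, the components are conjugate by an element $r$ of $\s{O}(V)$ or $\s{Sp}(V)$ that commutes with $y$ up to sign. We are done unless $V$ is orthogonal of even dimension and $\det r=-1$. This cannot happen for $\g{so}_{12}^*$, where $r$ is linear or antilinear on $\C^6$.

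So let $y^2=1$ and $\det r=-1$. The components are also $\s{SO}(V)$-conjugate, so their centralizer in $\s{O}(V)$ contains an element of determinant $-1$. Hence $V$ has an orthogonal constituent of odd dimension, and Lemma~\ref{l:orient}~\emph{iii)} proves the claim.

If $f^*$ is needed, all other ideals have type $A$, and there the components of $f^*$ and $f$ are conjugate. If $\alpha\ne1$ is needed, extend it trivially to $\g{h}$. Then $\g{m}$ has type $D_6$, $D_7$, $E_6$ or $E_7$, and the only possible other ideal is $A_1$, where the components of $f\alpha$ and $f$ are conjugate. So the same conclusion holds in all ideals simultaneously.
\end{proof}

\section{Congruence in exceptional symmetric spaces of type IV}\label{s:IV}

\begin{proposition}\label{p:IV}
Theorem~\ref{th:A} holds when $\g{g}$ is complex.
\end{proposition}

\begin{proof}
Let $\Sigma$ and $\Sigma'$ have the same spectrum. Extend the two embeddings of $\hat{\g{g}}_\Sigma$ to complex linear maps $f,f'\colon\hat{\g{g}}_\Sigma\otimes\C\to\g{g}$. They have the same weights, hence the same kernel, and their images contain their centralizers.

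Apply Lemma~\ref{l:adj} and Proposition~\ref{p:complex} to compact forms of the images. Up to an automorphism of $\g{g}$, the map $f'$ equals $f$ or $f\omega$, or else the image is $(\g{x}_2)_\C$ and $f'=f\beta$. Chevalley involutions are unique up to inner automorphisms. So we may take $\omega$ to preserve the real algebra $\hat{\g{g}}_\Sigma$, and then it preserves $\g{g}_\Sigma$. The same holds for $\beta$ if $\g{g}_\Sigma$ has two simple ideals. Thus $\Sigma$ and $\Sigma'$ are congruent, unless $\g{g}_\Sigma$ and $\g{g}_{\Sigma'}$ are real forms of $(\g{x}_2)_\C$ isomorphic to $\g{sl}_3(\C)$.

Up to inner automorphisms there are two such real forms, given by $\sigma$ and $\sigma(12)$. Both are $\theta$-invariant. By Lemma~\ref{l:x}, the normalizer induces the abelian group of outer automorphisms generated by these two elements. So the two real forms are not conjugate. They have the same spectrum by~\eqref{e:e8}. Their centralizers in $\Aut(\g{g}_\R)$ are generated by $\Alt_4$ together with $\theta\sigma$ and $\theta\sigma(12)$ respectively. These groups are $\Alt_4\times\Z_2$ and $\Sym_4$.
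\end{proof}

\section{Proofs of the main theorems}\label{s:pfs}

\begin{proof}[Proof of Theorem~\ref{th:A}]
By Proposition~\ref{p:IV} we may assume that $\g{g}$ is absolutely simple. Two submanifolds with the same spectrum give envelopes $f,f'\colon\g{h}\to\g{u}$ with the same weights and twisted trace. The submanifolds themselves correspond to one ideal $\g{h}_0\oplus\g{a}'$ with $\g{a}'\subset\g{a}$.

By Lemma~\ref{l:adj} and Proposition~\ref{p:complex}, $f'$ becomes $U$-conjugate to $f$ after composing $f$ with $\omega_{\g{u}}$, $\omega$, or $\beta$ if necessary. The first two change neither the spectrum nor the congruence class. Nor does $\beta$, if $\vartheta$ preserves both ideals of $\g{x}_2$, since by~\eqref{e:e8} the twisted trace is then even in each of its two variables.

Admissible automorphisms preserve $\g{h}_0\oplus\g{a}'$. So Proposition~\ref{p:III} shows that the submanifolds are congruent, unless both envelopes are conjugate to $\g{x}_1$, or both to $\g{x}_2$, with the ideals interchanged.

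The congruence classes of this kind correspond to the classes of involutions in Lemma~\ref{l:x}. For each $\g{x}_i$ there is one in the space of $\g{e}_8^{-24}$, and there are two with equal spectra in that of $\g{e}_8^8$. Their pointwise stabilizers are the centralizers of $(12)$ and $(12)(34)$, taken in $\Sym_4$ for $\g{x}_1$ and in $\Alt_4$ for $\g{x}_2$.
\end{proof}

For a semisimple totally geodesic submanifold $\Sigma$, possibly a point, let $W_\Sigma\subset\s{GL}(\g{a})$ be the group induced by the automorphisms of $\hat{\g{g}}_\Sigma$ that commute with $\theta$ and preserve the spectrum. It is finite, since it permutes the weights of $\g{a}$.

\begin{corollary}\label{cor:moduli}
The congruence classes of totally geodesic submanifolds of $M$ with semisimple factor congruent to $\Sigma$ and flat factor of dimension $k$ are in bijection with $\operatorname{Gr}_k(\g{a})/W_\Sigma$.
\end{corollary}

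\begin{proof}
The centralizer of $\g{g}_\Sigma$ in $K$ moves the flat factor into $\g{a}$, and then the envelope can be taken to be $\hat{\g{g}}_\Sigma$. Now apply Theorem~\ref{th:A}, noting that $\g{a}=0$ for the exceptions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B}]
By the tables of~\cite{KRV}, the isometry type of a maximal $\Sigma$ determines whether it is reflective. Isometric reflective submanifolds of a simply connected symmetric space are congruent~\cite{Le}. So let $\Sigma$ be non-reflective.

The same tables show that the complex subalgebra spanned by $\g{g}_\Sigma$ is semisimple. It is either a maximal subalgebra that is not symmetric, or $2G_2+A_1\subset E_8$. By~\cite{Dy} and~\cite{LS2}, it is determined up to automorphisms by its type and Dynkin indices, and its centralizer in the adjoint group has order $1$, $3$ or $5$. This settles type~IV.

In type~III we obtain one compact subalgebra $\g{h}$ and two conjugate involutions $\theta,\theta'$ of $\g{u}$ that normalize it. They induce isomorphic real forms with matching Dynkin indices. No ideal of $\g{h}$ has type $D_{2m}$, so involutions of a simple ideal that define isomorphic real forms are conjugate by an inner automorphism.

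Isomorphic ideals of equal index occur only in $3A_2\subset E_6$, $2A_4\subset E_8$ and $2G_2+A_1\subset E_8$. In these cases the normalizer induces all their permutations. The involution $\theta$ can interchange ideals only in the first and the last. The last has no diagram automorphisms on its ideals. In the first, a component of the normalizer in $\Aut(\g{u})$ is determined by its permutation and by whether it is inner.

After conjugating in the normalizer, we may therefore assume that $\theta=\theta'$ on $\g{h}$. Then $c=\theta'\theta$ is inner and centralizes $\g{h}$, so it has odd order. A power of $c$ conjugates $\theta$ to $\theta'$, and the two submanifolds are congruent.
\end{proof}

\begin{remark}\label{rem:list}
An envelope is joined to $\g{g}$ by a chain of $\theta$-invariant subalgebras. Each step passes to a diagonal, or replaces a simple ideal by a maximal reductive subalgebra; for these see~\cite{Ko} and~\cite{dGM}. The spectrum is computed along the chain by branching, and Theorem~\ref{th:A} detects the repetitions. We have not carried out this enumeration. The list is long: the complex algebra $\g{e}_8$ alone has $1183$ linear equivalence classes of semisimple subalgebras~\cite{dG}.
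\end{remark}

\end{document}
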